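# Sharp bounds and classification for layered sphere packings and kissing arrangements in dimension five

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every packing on the Conway–Sloane and Cohn–Rajagopal lists of conjecturally densest packings of $\mathbb R^5$ is a union of parallel three-dimensional close packings. We prove that no such union is denser than $D_5$, however its layers are stacked, rotated or translated. The periodic unions attaining this density are exactly those found by Cohn and Rajagopal. We also prove that the four known 40-point kissing arrangements are optimal, and are the only optima, under either of two structural hypotheses. Finally, we show that the arrangements $Q_5$ and $R_5$ lie in no six-dimensional arrangement of more than 70 points, which proves a conjecture of Cohn and Rajagopal.

## 1. Introduction

A *packing* is a subset of $\mathbb R^n$ whose points are at mutual distance at least $\sqrt2$. Its *density* is
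$$\limsup_{R\to\infty}\ \sup_x\ R^{-n}\,\#\bigl(P\cap(x+[0,R]^n)\bigr).$$
The lattice $D_n=\{x\in\mathbb Z^n:\sum x_i\text{ even}\}$ has density $1/2$. A *kissing arrangement* is a set of vectors of squared norm $2$ with pairwise inner products at most $1$.

### Previous work

Korkine and Zolotareff [KZ] proved that $D_5$ is the densest lattice packing of $\mathbb R^5$. It is conjectured to be densest among all packings. The kissing number satisfies $40\le\tau(5)\le44$, with the upper bound due to Mittelmann and Vallentin [MV].

Conway and Sloane [CS] classified the densest packings built from layers of $D_4$, and conjectured that their list contains all the best packings of $\mathbb R^5$. Its kissing arrangements are the root system $D_5$ and Leech's $L_5$. Szöllősi [Sz] found a third 40-point arrangement $Q_5$, and Cohn and Rajagopal [CR] found a fourth, $R_5$.

Cohn and Rajagopal also enlarged the list of packings. Take an edge-to-edge tiling of the plane by triangles whose squared side lengths are
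$$(1,\tfrac54,\tfrac54)\qquad\text{or}\qquad(1,1,2).\tag{1}$$
Over each vertex place one of the four cosets of $D_3$ in its dual lattice $D_3^*$, in such a way that the result is a packing of $\mathbb R^3\times\mathbb R^2$. We call these packings, and their isometric images, *CR packings*. They have density $1/2$, and their kissing arrangements are $D_5,L_5,Q_5,R_5$.

Two conjectures are stated in [CR]:

- No packing built from these four cosets, over any planar set, is denser than $D_5$ (Conjecture 4.1).
- No six-dimensional kissing arrangement containing $Q_5$ or $R_5$ reaches the record size 72 (Conjecture 3.1).

Linear programming bounds for packing problems with prescribed cosets were studied by Salmon [Sa]. Sharp bounds for layered packings in dimensions three and four appear in [BKM] and [BHM].

### Results

A *Barlow packing* is any close-packed stacking of hexagonal layers in $\mathbb R^3$. There are uncountably many, including the face-centred cubic lattice $D_3$. A packing of $\mathbb R^5$ is *layered* if it has the form
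$$P=\bigcup_{z\in Z}B_z\times\{z\},\qquad Z\subset\mathbb R^2,$$
where each $B_z$ is a Barlow packing in arbitrary position and orientation.

In the spirit of [Ku], call $P$ *recurrent* if it is a local limit of translates of every local limit of its own translates. Periodic packings are recurrent. A classification needs some such condition, because deleting a layer does not change the density.

**Theorem 1.** *Every layered packing of $\mathbb R^5$ has density at most $1/2$. If equality holds, some limit of its translates is a CR packing. In particular, every recurrent layered packing of density $1/2$ is a CR packing.*

This contains Conjecture 4.1 of [CR]. I make no priority claim for that four-coset case by itself. The new content is that nothing is prescribed, and that equality is classified. The face-centred cubic layers, their alignment, the four cosets and the tiling are all forced by optimality.

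The same method reduces a class of non-lattice problems to lattice problems in every dimension.

**Theorem 2.** *Let $\Lambda\subset\mathbb R^{n-2}$ be a lattice packing with covering radius at most $1$. Every packing of $\mathbb R^n$ invariant under translation by $\Lambda\times\{0\}$ has density at most the supremum of the densities of the lattice packings containing $\Lambda\times\{0\}$.*

For the kissing problem, let $\Phi\subset\mathbb R^3\times\{0\}$ be the twelve roots $\pm e_i\pm e_j$ of $D_3$, and let $W\cong S_4$ be the group generated by their reflections. Put
$$S=\{\pm e_1,\pm e_2,\pm e_3\},\qquad T_\pm=\{\tfrac12(\epsilon_1,\epsilon_2,\epsilon_3):\epsilon_i\in\{1,-1\},\ \epsilon_1\epsilon_2\epsilon_3=\pm1\}.$$
The following three arrangements in $\mathbb R^4$ are the equators along which the known examples were cut and reglued:
$$K_0=\Phi\cup(S\times\{\pm1\}),\qquad K_\pm=\Phi\cup\bigl(T_+\times\{\tfrac{\sqrt5}2\}\bigr)\cup\bigl(T_\pm\times\{-\tfrac{\sqrt5}2\}\bigr).$$
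Here $K_0$ is the root system $D_4$, and $K_-$ is the root system $A_4$.

**Theorem 3.** *Let $C$ be a kissing arrangement in $\mathbb R^5$. Suppose that either*

*(a) $C$ contains $\Phi$ and is invariant under $W$, or*

*(b) $C$ contains an orthogonal image of $K_0$, $K_+$ or $K_-$.*

*Then $|C|\le40$, with equality only if $C$ is isometric to $D_5$, $L_5$, $Q_5$ or $R_5$.*

**Theorem 4.** *A kissing arrangement in $\mathbb R^6$ containing an orthogonal image of $Q_5$ or $R_5$ has at most 70 points.*

Theorem 4 proves Conjecture 3.1 of [CR], and addresses Szöllősi's question about extending $Q_5$ to higher dimensions.

These results fall short of the unrestricted problems. I do not prove that $\tau(5)=40$, or that $D_5$ is densest among all packings. The proofs below require no computer calculation.

## 2. A planar inequality

Write $x\le y\le z$ for the **squared** side lengths of a triangle, and $F$ for its area. With $r=(x+y-z)/2$ we have $4F^2=xy-r^2$. If the triangle is non-obtuse, then $0\le r\le x/2$. If also $x\ge1$, it follows that
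$$4F^2\ \ge\ x\left(y-\frac x4\right)\ \ge\ y-\frac14,\tag{2}$$
with equality throughout only if $x=1$ and $y=z$.

Call $Z\subset\mathbb R^2$ *admissible* if its points are at mutual distance at least $1$, and every non-obtuse triangle with vertices in $Z$ has area at least $1/2$.

**Proposition 5.** *An admissible set has density at most $1$. If its density is $1$, then some limit of its translates is the vertex set of an edge-to-edge tiling by non-obtuse triangles of area $1/2$.*

Obtuse triangles may have area below $1/2$. To compensate, we use the classical device of transferring area across Delaunay edges. Define
$$g(t)=\tfrac18\min\{1,\max\{0,t-2\}\},$$
and define the *excess* of a triangle by
$$E=F-\tfrac12-g(x)-g(y)+\begin{cases}g(z)&\text{if the triangle is obtuse},\\-g(z)&\text{otherwise}.\end{cases}$$

**Lemma 6.** *Suppose that $x\ge1$ and that the circumradius is at most $2/\sqrt3$. If $z>2$, then $E>0$. In particular, $E>0$ for every obtuse such triangle.*

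*Proof.* **Obtuse case.** Let $\gamma$ be the obtuse angle and put $c=-\cos\gamma$. The other two angles have sine at least $\sqrt3/4$. Hence $c\le1-2\cdot\frac3{16}=\frac58$, and $\sin\gamma>\frac34$. Also $z\ge2+2c$.

If $c\le\frac12$, then $\sin\gamma>1-c^2\ge1-\frac c2$ and $g(z)\ge\frac c4$. If $c\ge\frac12$, then $g(z)=\frac18$. In both cases
$$\tfrac12\sin\gamma+g(z)>\tfrac12.$$
Since $\frac38(\sqrt2-1)>\frac18$, we have $\frac38(\sqrt t-1)\ge g(t)$ for all $t\ge1$. Therefore
$$F=\tfrac12\sqrt{xy}\,\sin\gamma\ \ge\ \tfrac12\sin\gamma+\tfrac38(\sqrt x-1)+\tfrac38(\sqrt y-1)\ \ge\ \tfrac12\sin\gamma+g(x)+g(y).$$
These two inequalities give $E>0$.

**Non-obtuse case, $y\le2$.** Put $q=x-r$. Then $4F^2=xz-q^2$ and $0\le q\le\min(x,z/2)$. If $q\le1$, then $4F^2\ge z-1$. If $q\ge1$, then $4F^2\ge q(z-q)\ge z-1$ as well. Thus
$$E\ge\tfrac12(\sqrt{z-1}-1)-g(z).$$
The right side vanishes at $z=2$, is concave on $[2,3]$, is positive at $3$, and increases afterwards. So $E>0$.

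**Non-obtuse case, $x\le2<y$.** By (2),
$$F\ge\tfrac12\sqrt{y-\tfrac14}>\tfrac58+g(y).$$
For the strict inequality, check $y=2$ and $y=3$, then use concavity on $[2,3]$ and monotonicity afterwards. Since $g(z)\le\frac18$, we get $E>0$.

**Non-obtuse case, $x>2$.** By (2), $F\ge\frac{\sqrt3}4x>\frac34+g(x)$. Since $g(y)+g(z)\le\frac14$, again $E>0$. ∎

*Proof of Proposition 5.* Enlarge $Z$ to a maximal set $Z'$ in which every added point is at distance at least $2/\sqrt3$ from all other points. A non-obtuse triangle with an added vertex has $y\ge\frac43$, so its area exceeds $\frac12$ by (2). Hence $Z'$ is admissible.

Choose a Delaunay triangulation of $Z'$. By maximality, its circumradii are at most $2/\sqrt3$. A triangle with $z\le2$ is non-obtuse and has $E=F-\frac12$. Together with Lemma 6, this shows that
$$E\ge0,\quad\text{with equality only for non-obtuse triangles of area }\tfrac12.\tag{3}$$

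The two angles opposite a Delaunay edge sum to at most $\pi$, so at most one of them is obtuse. The two $g$-terms belonging to an edge therefore have nonpositive sum.

Suppose a square of side $R$ contains $N$ points of $Z'$. The triangles have bounded diameter and their vertices are separated, so summing angles shows that the square contains $2N+O(R)$ triangles. Summing the excess over these triangles gives
$$N+\sum E\le R^2+O(R).\tag{4}$$
This proves the density bound.

Now suppose $Z$ has density $1$. By (4), there are arbitrarily large squares in which $\sum E=o(R^2)$. Subdividing them gives discs of radius tending to infinity in which $\sum E\to0$. Translate their centres to the origin, and pass to a subsequence along which $Z$, $Z'$ and the triangulation converge locally.

The limit of $Z'$ is admissible. Indeed, an acute triangle is a limit of acute triangles, and a right triangle with legs at least $1$ has area at least $\frac12$. So (3) applies to the limit triangles. The function $E$ is lower semicontinuous, because at right triangles it takes the smaller of its two possible values. Every limit triangle therefore has $E=0$, and is non-obtuse of area $\frac12$.

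A limit of added points is still at distance at least $2/\sqrt3$ from all other points, so it cannot be a vertex of such a triangle. Thus the limits of $Z$ and $Z'$ coincide. ∎

## 3. Proof of Theorem 1

We use the following standard facts about a Barlow packing $A$.

- Its points are the vertices of a tiling of $\mathbb R^3$ by regular tetrahedra and octahedra of edge $\sqrt2$.
- Each point has twelve neighbours and belongs to six octahedra. The neighbour graph is connected.
- Both $A$ and the set $O(A)$ of centres of its octahedra have $\frac12R^3+O(R^2)$ points in every cube of side $R$.
- If no two octahedra share a face, then $A$ is congruent to $D_3$.

**Lemma 7.** *Every $p\in\mathbb R^3$ satisfies $\operatorname{dist}(p,A)\le1$. If $\operatorname{dist}(p,A)^2\ge1-\alpha$ with $0\le\alpha<\frac14$, then $\operatorname{dist}(p,O(A))\le\sqrt3\,\alpha$.*

*Proof.* A point of a tetrahedron is within the circumradius $\sqrt3/2$ of some vertex. So we may suppose that $p$ lies in an octahedron.

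Choose coordinates in which its vertices are $\pm e_i$, and put $m=\max|p_i|$. Since $\sum|p_i|\le1$, we have $|p|^2\le m$. Hence
$$\operatorname{dist}(p,A)^2\le|p|^2-2m+1\le1-m.$$
Both claims follow, since $|p|\le\sqrt3\,m$. ∎

In a layered packing,
$$|u-v|^2+\operatorname{dist}(B_u,B_v)^2\ge2\qquad(u\ne v\in Z).\tag{5}$$
By Lemma 7, the points of $Z$ are therefore at mutual distance at least $1$.

**Lemma 8.** *Every non-obtuse triangle in $Z$ has area at least $1/2$. Equality holds only for the two shapes in (1).*

*Proof.* If $y\ge\frac54$, this follows from (2).

Otherwise write $x=1+\alpha$ and $y=1+\alpha'$, where $0\le\alpha\le\alpha'<\frac14$. Put $\sigma=\alpha+\alpha'<\frac12$. Let $A$ be the layer over the common vertex of these two sides, and let $B,B'$ be the layers over their other ends.

By (5) and Lemma 7, each point of $B$ lies within $\sqrt3\,\alpha$ of a point of $O(A)$. Different points of $B$ use different centres, because $2\sqrt3\,\alpha<\sqrt2$. Since $B$ and $O(A)$ have the same density, all centres outside a set of density zero are used. The same holds for $B'$.

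Some centre is therefore used by both layers, which gives $\operatorname{dist}(B,B')\le\sqrt3\,\sigma$. By (5), $z\ge2-3\sigma^2$. Consequently
$$0\le r\le\tfrac12(\sigma+3\sigma^2)\le\tfrac54\sigma,$$
and
$$4F^2=xy-r^2\ \ge\ 1+\sigma-\tfrac{25}{16}\sigma^2\ \ge\ 1+\tfrac7{32}\sigma.$$
Thus $F\ge\frac12$. Equality forces $\sigma=r=0$, which is the shape $(1,1,2)$. ∎

So $Z$ is admissible. Every layer has density $1/2$, uniformly, so Proposition 5 shows that $P$ has density at most $1/2$. It remains to treat equality.

**Lemma 9.** *If layers $A$ and $B$ lie over points at distance $1$, then $A$ is congruent to $D_3$ and $B=O(A)$.*

*Proof.* Lemma 7 with $\alpha=0$ gives $B\subset O(A)$ and $A\subset O(B)$. Hence each $a\in A$ has six points of $B$ at distance $1$.

Each of these six points is the centre of an octahedron of $A$. The point $a$ is a vertex of that octahedron, because every point of its circumsphere is at distance less than $\sqrt2$ from a vertex. So all six octahedra at $a$ have their centres in $B$, and $B=O(A)$.

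Two octahedra sharing a face have centres at distance $2/\sqrt3<\sqrt2$. Since $B$ is a packing, this does not occur. Hence $A$ is congruent to $D_3$. ∎

Suppose $P$ has density $1/2$. Limits of Barlow packings are Barlow packings. By Proposition 5 and Lemma 8, some limit $P_\infty$ of translates of $P$ is a layered packing over the vertices of an edge-to-edge tiling by the triangles (1).

Each tile has a side of length $1$. By Lemma 9, we may choose coordinates in which the layers over its ends are $D_3$ and $D_3+e_1$. Their union is $\mathbb Z^3$.

If the tile has shape $(1,1,2)$, then Lemma 9 shows that the third layer is one of these two.

If it has shape $(1,\frac54,\frac54)$, then by (5) the third layer is at distance at least $\sqrt3/2$ from $\mathbb Z^3$. It therefore lies in $(\mathbb Z+\frac12)^3$. Neighbouring points of this layer differ by a root of $D_3$, and each point has twelve neighbours. By connectedness, the layer is a full coset of $D_3$.

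Thus the layers over each tile are translates of one face-centred cubic lattice, differing by vectors of its dual. Adjacent tiles share layers, so this holds throughout the tiling. Hence $P_\infty$ is a CR packing.

Limits of translates of a CR packing are CR packings. If $P$ is recurrent, it is therefore a CR packing itself. ∎

## 4. Proof of Theorem 2

Let $\mu\le1$ be the covering radius of $\Lambda$. A $\Lambda$-invariant packing $P$ consists of one coset of $\Lambda$ over each point of a planar set $Z$. The points of $Z$ are at mutual distance at least $m=\sqrt{2-\mu^2}\ge1$.

Let $a$ be the infimum of the covolumes of the planar projections of full-rank lattice packings containing $\Lambda\times\{0\}$. These projections have minimum distance at least $1$, so $a>0$. If $t$ is a deep hole of $\Lambda$, then adjoining $(t,m,0)$ and $(t,0,m)$ to $\Lambda\times\{0\}$ gives a lattice packing. Hence $a\le m^2$.

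Consider a non-obtuse triangle in $Z$. After a translation, it is the projection of points $0,p,p'\in P$, where the projections $u,v$ of $p,p'$ satisfy
$$0\le2\langle u,v\rangle\le|u|^2\le|v|^2.$$
We claim that $(\Lambda\times\{0\})+\mathbb Zp+\mathbb Zp'$ is a packing. Take a nonzero vector $\lambda+ip+jp'$ in this lattice.

If $(i,j)$ is $(0,0)$, $\pm(1,0)$, $\pm(0,1)$ or $\pm(1,-1)$, then the vector is a difference of two points of $P$. For all other $(i,j)$,
$$|iu+jv|^2\ \ge\ i^2+j^2+\min(ij,0)\ \ge\ 2.$$
This proves the claim, so the triangle has area at least $a/2$.

Thus $a^{-1/2}Z$ is admissible. By Proposition 5, the density of $P$ is at most $1/(a\operatorname{covol}\Lambda)$, which is the supremum in the theorem. ∎

## 5. Proof of Theorem 3(a)

Write a point of $C\setminus\Phi$ as $p=(\eta,\zeta)\in\mathbb R^3\times\mathbb R^2$. For $\phi\in\Phi$ we have $|\langle p,\phi\rangle|\le1$. The reflection in $\phi$ moves $p$ by $\sqrt2\,|\langle p,\phi\rangle|$, and this must be $0$ or at least $\sqrt2$. Hence all these inner products lie in $\{0,\pm1\}$, which forces
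$$\eta\in\{0\}\cup S\cup T_+\cup T_-.$$
So $C\setminus\Phi$ is a union of $W$-orbits of the following types.

| type | values of $\eta$ | size | $\lvert\zeta\rvert^2$ |
|---|---|---|---|
| $o$ | $0$ | 1 | $2$ |
| $s$ | $S$ | 6 | $1$ |
| $t_\pm$ | $T_\pm$ | 4 | $5/4$ |

We may assume that there are at least two orbits. The angle $\theta$ between the vectors $\zeta,\zeta'$ of two different orbits satisfies
$$\cos\theta\le\frac{1-\max\langle\eta,\eta'\rangle}{|\zeta||\zeta'|}.$$
Put
$$\beta=\arctan2=63.43\ldots^\circ,\qquad\varepsilon=45^\circ-\tfrac7{10}\beta=0.595\ldots^\circ.$$
Order the orbits cyclically by the direction of $\zeta$. For consecutive orbits of sizes $w,w'$, define their *slack* to be the angular gap minus $(w+w')\beta/10$. The inequality above gives these bounds.

| consecutive types | minimum gap | slack |
|---|---|---|
| $s,t_\pm$ | $\beta$ | $\ge0$ |
| $s,o$ | $45^\circ$ | $\ge\varepsilon$ |
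| $t_+,t_-$ | $180^\circ-2\beta$ | $\ge4\varepsilon$ |
| $s,s$ | $90^\circ$ | $>13^\circ$ |
| $o,t_\pm$ | $\arccos\sqrt{2/5}$ | $>13^\circ$ |
| $t_+,t_+$ or $t_-,t_-$ | $\arccos(1/5)$ | $>13^\circ$ |
| $o,o$ | $60^\circ$ | $>13^\circ$ |

With $N=|C|-12$, the total slack is $360^\circ-N\beta/5$. This is negative for $N\ge29$. Hence $|C|\le40$.

If $N=28$, the total slack is exactly $8\varepsilon<5^\circ$, so only the first three rows can occur. There must be an orbit of type $s$. Otherwise there would be seven orbits of types $t_\pm$, alternating in sign around an odd cycle.

Cut the cyclic word before each $s$. Each resulting block is one of the following:

- $so$, of size $7$ and slack at least $2\varepsilon$;
- $st^k$ with $k\ge1$, of size $6+4k$ and slack at least $4(k-1)\varepsilon$.

The only ways to write $28$ as a sum of these sizes are $7+7+7+7$, $7+7+14$, $14+14$ and $10+18$. In each case the lower bounds on slack already sum to $8\varepsilon$. So every gap takes its minimum value, and the word determines the arrangement up to isometry.

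Signs alternate within each run of $t$'s, and the map $\eta\mapsto-\eta$ reverses all signs. What remains are the four local arrangements listed in [CR, §4.1]:

| cyclic word | arrangement |
|---|---|
| $so\,so\,so\,so$ | $D_5$ |
| $so\,so\,stt$ | $L_5$ |
| $stt\,stt$ | $D_5$ or $L_5$, according to the relative sign |
| $st\,sttt$ | $Q_5$ or $R_5$, according to the relative sign |

This proves (a). ∎

## 6. Extending an arrangement by one dimension

A *hole* of a kissing arrangement $K\subset\mathbb R^n$ is a vector $\xi$ with $\langle\xi,p\rangle\le1$ for all $p\in K$.

**Lemma 10.** *Suppose that every hole of $K$ has $|\xi|^2\le\nu$, where $1\le\nu<\frac32$. Let $C\subset\mathbb R^{n+1}$ be a kissing arrangement containing $K\times\{0\}$. Then $C$ has no other point in $\mathbb R^n\times\{0\}$. If $(\xi,h)$ and $(\xi',h')$ are distinct points of $C$ with $h,h'>0$, then $\xi,\xi'\ne0$ and*
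$$\frac{\langle\xi,\xi'\rangle}{|\xi||\xi'|}\le1-\frac1\nu.$$
*Equality forces $|\xi|^2=|\xi'|^2=\nu$.*

*Proof.* Every additional point projects to a hole, which proves the first assertion. Consider
$$G=hh'+(1-1/\nu)\,|\xi||\xi'|.$$
As a function of either point's angle from the north pole, $G$ is a positive sinusoid on the permitted interval, and hence strictly concave. Its values at the corners $|\xi|^2,|\xi'|^2\in\{0,\nu\}$ are $2$, $\sqrt{2(2-\nu)}>1$, and $1$.

So $G\ge1$, with equality only when both squared norms equal $\nu$. Combining this with $\langle\xi,\xi'\rangle+hh'\le1$ proves the lemma. ∎

All the arrangements $K$ below contain $\Phi$ and are $W$-invariant. To study a hole $(\eta,\zeta)$, we may therefore assume that $\eta=(a,b,c)$ lies in the simplex
$$\Delta=\{a\ge b\ge|c|,\ a+b\le1\},$$
whose vertices are $0$, $(1,0,0)$ and $(\frac12,\frac12,\pm\frac12)$.

If $\zeta$ points in the direction of an orbit of type $s$, then $|\zeta|\le1-a$, and so
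$$|\eta|^2+|\zeta|^2\le|\eta|^2+(1-a)^2\le1.\tag{6}$$
If $\zeta$ points in the direction of an orbit of type $t_\kappa$, where $\kappa=\pm1$, then similarly
$$|\eta|^2+|\zeta|^2\le|\eta|^2+\frac45\left(1-\frac{a+b+\kappa c}2\right)^2\le\frac65.\tag{7}$$
In both cases the last inequality follows by checking the vertices of $\Delta$. By strict convexity, equality in (7) requires $\eta=(1,0,0)$ or $\eta=(\frac12,\frac12,-\frac\kappa2)$.

### Proof of Theorem 3(b)

We prove the bound, and show that equality forces $W$-invariance. Part (a) then gives the classification.

**The equator $K_0$.** By (6), Lemma 10 applies with $\nu=1$. By Rankin's theorem [Ra], at most eight unit vectors in $\mathbb R^4$ have pairwise nonpositive inner products, and eight such vectors form a cross-polytope. Thus $|C|\le24+8+8=40$.

If equality holds, each projected point is orthogonal to another on the same side. So all projections are holes of norm $1$. These holes form three $W$-invariant cross-polytopes, namely $\{\pm e_i\}$ and the two parity classes in $\{\pm\frac12\}^4$. Inner products between different classes are $\pm\frac12$. Each side of $C$ therefore consists of one whole class, and $C$ is $W$-invariant.

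**The equators $K_\pm$.** By (7), Lemma 10 applies with $\nu=\frac65$. Bachoc and Vallentin [BV] proved that at most ten unit vectors in $\mathbb R^4$ have pairwise inner products at most $\frac16$. They also proved that ten such vectors form the Petersen code, in which each vector has inner product $\frac16$ with six others and $-\frac23$ with the remaining three. Thus $|C|\le20+10+10=40$.

If equality holds, the ten projections on each side have squared norm $\frac65$, and their mutual inner products lie in $\{\frac15,-\frac45\}$. By the equality case of (7), each projection lies in one of
$$S\times\{\pm\tfrac1{\sqrt5}\},\qquad T\times\{\tfrac3{2\sqrt5}\},\qquad T'\times\{-\tfrac3{2\sqrt5}\},$$
where $T,T'\in\{T_+,T_-\}$ are determined by the equator.

Inner products between the two $S$-orbits lie in $\{\frac45,-\frac15,-\frac65\}$. Those between the two tetrahedral orbits lie in $\{\frac3{10},-\frac15,-\frac7{10},-\frac65\}$. None of these values is permitted. So each side uses at most one orbit of size six and one of size four. Since it has ten points, it contains both orbits entirely. Again $C$ is $W$-invariant. ∎

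### Proof of Theorem 4

Let $K$ be $Q_5$ or $R_5$, so its cyclic word is $st\,sttt$. Choose planar coordinates so that:

- the $s$-orbits have directions $\pm\beta$;
- the $t$-orbits have directions $0^\circ$, $\pm2\beta$ and $180^\circ$.

The orbits at $\pm2\beta$ have the same sign. Hence $K$ is invariant under the reflection $(\zeta_1,\zeta_2)\mapsto(\zeta_1,-\zeta_2)$.

**Step 1: the longest holes.** Fix $\eta\in\Delta$, and let $\zeta$ lie in the sector between two consecutive orbits. Their two constraints cut out a polygon in this sector. Its vertices lie on the bounding rays, where (6) and (7) apply, except possibly for the corner where both constraints are tight. It remains to examine that corner.

*Sector between $s$ and $t_\kappa$.* Use orthonormal coordinates in which their planar vectors are $(1,0)$ and $(\frac12,1)$. The corner is
$$\zeta=\left(1-a,\ \frac{1-b-\kappa c}2\right).$$
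Here $|\eta|^2+|\zeta|^2$ is strictly convex in $\eta$. Its maximum on $\Delta$ is $\frac54$, attained at
$$(\eta;\zeta)=(0;\,1,\tfrac12),\qquad(\tfrac12,\tfrac12,-\tfrac\kappa2;\,\tfrac12,\tfrac12),\qquad(1,0,0;\,0,\tfrac12).$$
The last of these lies outside the sector.

*Sector between $t_+$ and $t_-$.* Use coordinates in which their planar vectors are $(1,\pm\frac12)$. The corner is
$$\zeta=\left(1-\frac{a+b}2,\ -c\right).$$
The maximum is again $\frac54$, attained at $(1,0,0;\frac12,0)$ and at $(\frac12,\frac12,\pm\frac12;\frac12,\mp\frac12)$. The last two lie outside the sector.

Thus every hole has squared norm at most $\frac54$. In the original coordinates, every hole attaining this value belongs to one of the following families, where $T,T'\in\{T_+,T_-\}$ depend on $K$.

| family | $\eta$ | $2\sqrt5\,\zeta$ |
|---|---|---|
| I | $0$ | $(4,\pm3),\ (0,\pm5)$ |
| II | $T$ | $(3,\pm1)$ |
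| III | $T'$ | $(-1,\pm3)$ |
| IV | $S$ | $(-2,\pm1)$ |

**Step 2: sixteen points on one side would lie over these holes.** Suppose a kissing arrangement in $\mathbb R^6$ contains $K$ and has $N\ge2$ points strictly on one side of its span. By Lemma 10, their normalized projections $u_1,\dots,u_N\in\mathbb R^5$ satisfy $t_{ij}=\langle u_i,u_j\rangle\le\frac15$ for $i\ne j$.

We apply Delsarte's method with
$$f(t)=(t+\tfrac35)^2(t-\tfrac15)=t^3+t^2+\tfrac3{25}t-\tfrac9{125}.$$
For each $k$ we have $\sum_{i,j}t_{ij}^k=\bigl|\sum_i u_i^{\otimes k}\bigr|^2\ge0$. For $k=2$ this sum is at least $N^2/5$, since $\sum_i u_iu_i^{\mathsf T}$ is a symmetric $5\times5$ matrix of trace $N$. Therefore
$$\tfrac{16}{125}N^2\le\sum_{i,j}f(t_{ij})\le Nf(1)=\tfrac{256}{125}N,$$
so $N\le16$.

If $N=16$, then $\sum_i u_i=0$, and every off-diagonal $t_{ij}$ is $\frac15$ or $-\frac35$. Each row sums to zero, so each row contains $\frac15$. By Lemma 10, all sixteen projections have squared norm $\frac54$. The points all have height $\sqrt3/2$, so their projections have pairwise inner products at most $\frac14$.

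**Step 3: no such sixteen holes exist.** This finite statement was checked by computer in [CR]. Here is a direct proof.

In family I, consecutive directions have inner product $\frac34$ or $\frac7{20}$, so at most two of its four holes can be used. In families II, III and IV, a hole and its mirror image have inner product at least $\frac7{20}$. So at most $4$, $4$ and $6$ holes can be used from these families.

A set of sixteen must attain all four bounds. In particular, it contains a hole of family III, and it contains a hole of family IV for every $\eta\in S$. Choose the latter so that the two $\eta$-components have inner product $\frac12$. The two holes then have inner product at least
$$\frac12+\frac{2-3}{20}=\frac9{20}>\frac14,$$
a contradiction.

So each side has at most fifteen points, and the arrangement has at most $40+15+15=70$ points. ∎
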